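\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\LipSh}{LipSh}
\DeclareMathOperator{\LipOrientSh}{LipOrientSh}
\DeclareMathOperator{\LipOrbitSh}{LipOrbitSh}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title{Lipschitz shadowing in the Hausdorff metric\\
is equivalent to structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We consider $C^1$ vector fields for which every $d$-pseudotrajectory,
regarded as a set, is within Hausdorff distance $Ld$ of a trajectory.
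We prove that these are exactly the structurally stable fields. Rest
points are allowed. In particular, Lipschitz shadowing with arbitrary
reparametrizations implies structural stability, which settles a
question of Tikhomirov. The same characterization holds for
diffeomorphisms. We also prove that Lipschitz inverse shadowing implies
structural stability for flows with rest points.

\section{Introduction}

How well must the approximate trajectories of a system be traced by
exact ones for the system to be structurally stable? Pilyugin and
Tikhomirov \cite{PTLip} proved that for diffeomorphisms it is necessary
and sufficient that the tracing error be proportional to the error $d$
of the pseudotrajectory. Palmer, Pilyugin and Tikhomirov \cite{PPT}
proved this for flows under a second requirement: the slopes of the
reparametrization of time must be $1+O(d)$.

In the presence of rest points, restrictions on reparametrizations
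usually matter. Shadowing with arbitrary reparametrizations is strictly
weaker than standard shadowing \cite{TikEx}, even for smooth flows on
surfaces \cite{JOR}. It can also hold $C^1$-robustly for a field that is
not structurally stable \cite{PTOr}. Tikhomirov \cite[Section 2]{TikEx}
asked whether his example has Lipschitz shadowing with arbitrary
reparametrizations. A positive answer would have shown that the second
requirement of \cite{PPT} is essential.

Our aim is to show that this requirement is never needed, and that time
can be removed from the hypothesis altogether. It suffices that the
pseudotrajectory and the trajectory be close as subsets of the manifold.
This kind of closeness, called orbital shadowing, was related to
structural stability in \cite{PRS,PTDokl} through $C^1$-interiors, for
diffeomorphisms and for fields without rest points. We deal with a
single system and make no assumption on nearby ones.

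One step uses a functional as in \cite{Tik}. There one takes a
linear functional that vanishes on the tangent spaces of two
nontransverse invariant manifolds, and a pseudotrajectory along which
this functional changes in a way that no exact trajectory can imitate.
We attach a similar functional to every bounded covector that annihilates the field.
As in \cite{PTLip,PPT}, we let $d\to0$ on a fixed arc of a trajectory.

Two further steps are needed. First, closeness of sets says little if
the pseudotrajectory keeps returning to the arc, so we steer it away at
every return. A volume argument shows that this is possible for almost
every arc. (Spreading a displacement along a long arc is familiar from
Pugh's closing lemma.) Second, we need a purely linear criterion of
structural stability that allows rest points; in \cite{PPT} these are
separated from the rest of the chain recurrent set by shadowing itself.
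Criteria based on the absence of bounded solutions go back to Ma\~n\'e
\cite{Mane} and to Sacker and Sell \cite{SS}. Our proof uses quadratic
forms in the manner of Lewowicz \cite{Lew}.

\section{Basic notation and results}

Let $M$ be a smooth closed connected Riemannian manifold of dimension
$n$. Let $X$ be a $C^1$ vector field on $M$ with flow $\phi_t$. Put
$\kappa=\max\|\nabla X\|$, so that $\|D\phi_t\|\le e^{\kappa|t|}$. A
point $x$ is \emph{regular} if $X(x)\ne0$.

\begin{defin}
A map $g:\RR\to M$ is a \emph{$d$-pseudotrajectory} if
$\dist(g(\tau+t),\phi_t(g(\tau)))<d$ for all $\tau\in\RR$ and $|t|\le1$.
\end{defin}

A \emph{reparametrization} is an increasing homeomorphism $h$ of $\RR$
with $h(0)=0$. We write $h\in\Rep(a)$ if all difference quotients of $h$
lie in $[1-a,1+a]$.

\begin{defin}
We write $X\in\LipOrientSh$ if there are $L,d_0>0$ such that for every
$d<d_0$ and every $d$-pseudotrajectory $g$ there are a point $p$ and a
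reparametrization $h$ with
$$
\dist(\phi_{h(t)}(p),g(t))<Ld,\quad t\in\RR.
$$
If one can always take $h\in\Rep(Ld)$, we write $X\in\LipSh$.
\end{defin}

\begin{defin}\label{orb}
A field $X$ has the \emph{Lipschitz orbital shadowing property}
($X\in\LipOrbitSh$) if there are $L>0$ and positive numbers $d_j\to0$
such that for every $d_j$-pseudotrajectory $g$ there is a trajectory $O$
with
$$
\dist_H(\Cl g(\RR),\Cl O)<Ld_j.
$$
Here $\dist_H$ is the Hausdorff distance. For a diffeomorphism $f$ the
definition is the same, a $d$-pseudotrajectory being a sequence
$\{x_i\}_{i\in\mathbf Z}$ with $\dist(x_{i+1},f(x_i))<d$.
\end{defin}

Note that the estimate is required only along a sequence of scales. Let
$S$ be the set of $C^1$ structurally stable fields. Pilyugin \cite{Pil97}
proved that $S\subset\LipSh$, and therefore
$$
S\subset\LipSh\subset\LipOrientSh\subset\LipOrbitSh.
$$
The result of \cite{PPT} is that the first inclusion is an equality. We
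prove that all three are.

\begin{thm}\label{flow}
$S=\LipOrbitSh$. In particular, $S=\LipOrientSh$.
\end{thm}

The example of \cite{TikEx} is not structurally stable, so the question
asked there has a negative answer.

\begin{thm}\label{diffeo}
A $C^1$ diffeomorphism of $M$ has the Lipschitz orbital shadowing
property if and only if it is structurally stable.
\end{thm}

Neither half of the Hausdorff estimate can be dropped. For an irrational
linear flow on a torus, every pseudotrajectory lies in the closure of a
trajectory. For $X=0$, every pseudotrajectory contains a trajectory.

Nor can $Ld$ be replaced by $Ld^\theta$ with $\theta<1$. Take a field on
the circle with a hyperbolic source and one sink, near which
$X(x)=-x|x|^{\delta}$, $\delta>0$. Outside neighborhoods of these two
points of size $O(d^{1/(1+\delta)})$, a $d$-pseudotrajectory moves
steadily towards the sink. Its range is therefore
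$O(d^{1/(1+\delta)})$-close to one of the four trajectories.

Our linear criterion also applies to inverse shadowing.

\begin{defin}
A \emph{$d$-method} is a continuous map $\Theta:\RR\times M\to M$ such
that $\Theta(0,x)=x$ and every $\Theta(\cdot,x)$ is a
$d$-pseudotrajectory. A field has the \emph{Lipschitz inverse shadowing
property} if for every $p\in M$ there are $L,d_0>0$ such that for every
$d$-method with $d<d_0$ there are $x\in M$ and $h\in\Rep(Ld)$ with
$\dist(\phi_t(p),\Theta(h(t),x))<Ld$ for all $t$.
\end{defin}

Todorov \cite{Tod} derived structural stability from Lipschitz inverse
shadowing for flows without rest points. We remove this restriction.

\begin{thm}\label{inverse}
Every field with the Lipschitz inverse shadowing property belongs to $S$.
\end{thm}

\section{Proof of Theorem \ref{flow}}

For a covector $\xi\in T^*_xM$ put
$$
\xi(t)=\xi\circ(D\phi_t(x))^{-1}\in T^*_{\phi_t(x)}M.
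$$
Then $e^{-\kappa|t|}|\xi|\le|\xi(t)|\le e^{\kappa|t|}|\xi|$. Let
$$
V_x=\{\xi\in T_x^*M:\ \la\xi,X(x)\ra=0\},\qquad V=\bigcup_{x\in M}V_x.
$$
The set $V$ is closed and invariant under $\xi\mapsto\xi(t)$. Over the
regular points it is a continuous bundle of rank $n-1$. At a rest point
$\sigma$ we have $V_\sigma=T_\sigma^*M$. We call $\xi$ \emph{bounded} if
$\sup_{t\in\RR}|\xi(t)|<\infty$. A rest point $\sigma$ is hyperbolic if
and only if $V_\sigma$ contains no nonzero bounded covector.

The theorem reduces to two statements.

\begin{lem}\label{crit}
If $V$ contains no nonzero bounded covector, then $X\in S$.
\end{lem}

\begin{lem}\label{ineq}
Let $X\in\LipOrbitSh$. Then all rest points are hyperbolic, and there is
$L_1>0$ such that
\begin{equation}\label{main}
\int_{t_1}^{t_2}|\xi(t)|\,dt\le L_1\bigl(|\xi(t_1)|+|\xi(t_2)|\bigr)
\end{equation}
for every regular point $z$, every $\xi\in V_z$ and all $t_2\ge t_1+1$.
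\end{lem}

Indeed, suppose that a bounded covector satisfies \eqref{main}. Then
$|\xi(t)|$ is integrable over $\RR$. Hence the right-hand side of
\eqref{main} tends to zero along some sequences $t_1\to-\infty$,
$t_2\to+\infty$, and $\xi=0$. Thus Lemmas \ref{crit} and \ref{ineq} give
$\LipOrbitSh\subset S$.

We begin with Lemma \ref{ineq}. Until its proof is complete we assume
that $X\in\LipOrbitSh$, with $L$ and $d_j$ as in Definition \ref{orb}.

Call a continuous, piecewise $C^1$ curve $g:\RR\to M$
\emph{$d$-admissible} if $|\dot g-X(g)|\le2d$. For $|t|\le1$ the path
$\theta\mapsto\phi_{t-\theta}(g(\tau+\theta))$, with $\theta$ between $0$
and $t$, joins $\phi_t(g(\tau))$ to $g(\tau+t)$ and has speed at most
$2e^\kappa d$. So $g$ is a $3e^\kappa d$-pseudotrajectory. Put
$L_1=3e^\kappa L$, and let $d$ run over the numbers $d_j/(3e^\kappa)$.
We obtain the following property.
\begin{itemize}
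\item[$(*)$] For every $d$-admissible curve $g$ there is a trajectory $O$
such that each point of either of the sets $g(\RR)$, $O$ is at distance
less than $L_1d$ from a point of the other.
\end{itemize}

If $n=1$, then $V_z=\{0\}$ at regular points, and only hyperbolicity has
to be checked. Suppose that $X(x)=o(|x|)$ in an arclength coordinate
centered at a rest point. For small $d$, a curve that runs slowly from
$-(L_1+1)d$ to $(L_1+1)d$ and is otherwise constant is $d$-admissible.
The trajectory given by $(*)$ stays near the rest point and has points
on both sides of it, which is impossible. From now on, in the proof of
Lemma \ref{ineq}, we assume $n\ge2$.

Let $G$ be the set of regular points whose trajectories are not closed.

\begin{lem}\label{nonper}
The set $G$ is residual in $M$.
\end{lem}

\begin{proof}
The complement of $G$ is the union of the closed sets
$$
P_m=\{x:\ \phi_t(x)=x\text{ for some }t\in[1,m]\}.
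$$
Suppose that $P_m$ contains a ball centered at $z$. The trajectory $O(z)$
of $z$ is a point or a closed curve, so the ball contains a point
$z'\notin O(z)$. Join $z$ to $z'$ by a finite sequence of points of the
ball with very small gaps. Follow $O(z)$ for negative time, then the
trajectory of each intermediate point for a period in $[1,m]$, and then
the trajectory of $z'$ forever. If the gaps are small enough, this is a
$d_j$-pseudotrajectory.

The corresponding trajectory $O$ contains a point $p$ with
$\dist(p,z)<Ld_j$. For large $j$ we have $p\in P_m$. Hence
$O=\phi_{[0,m]}(p)$ lies within $e^{\kappa m}Ld_j$ of $O(z)$. But $O$
also passes within $Ld_j$ of $z'$. Letting $j\to\infty$ gives
$z'\in O(z)$, a contradiction.
\end{proof}

For a regular point $z$ define
$$
R^\pm(z)=\sup\Bigl\{\int_0^\infty|\eta(\pm t)|\,dt:\
\eta\in V_z,\ |\eta|=1\Bigr\}\in(0,\infty].
$$
These functions are lower semicontinuous. They measure how far a
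pseudotrajectory can be steered across the flow. The next lemma is the
main step.

\begin{lem}\label{steer}
For every $\tau\ge1$ there is $K(\tau)$ with the following property. If
$z\in G$ and both $R^+(z)$ and $R^-(z)$ exceed $K(\tau)$, then
\eqref{main} holds for all $\xi\in V_z$ with $t_1=-\tau$, $t_2=0$.
\end{lem}

\begin{proof}
Put
$$
\rho=(e^{\kappa\tau}+1)L_1+1,\qquad K(\tau)=4\rho+e^\kappa.
$$
Fix a nonzero $\xi\in V_z$. Choose unit covectors $\eta_\pm\in V_z$ and
$T>\tau+1$ such that
\begin{equation}\label{eta}
\int_1^T|\eta_\pm(\pm t)|\,dt>4\rho.
\end{equation}
All $O(\cdot)$ and $o(\cdot)$ below refer to $d\to0$ with these data
fixed.

\emph{Coordinates.} Let $N$ be the orthogonal complement of $X(z)$ in
$T_zM$, and let $P$ be the orthogonal projection onto $N$. Since
$z\in G$, for small $r$ the map
$$
(s,u)\mapsto\phi_s(\exp_zu),\qquad |s|<T+2,\quad u\in N,\quad|u|<r,
$$
is a $C^1$ diffeomorphism onto an open set. We use $s$ and $u$ as
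coordinates on this set. In them $X=\partial/\partial s$, and $Du(z)=P$.
For small $y\in T_zM$ and $|t|\le T$ we have
\begin{equation}\label{coord}
s(\phi_t(\exp_zy))=t+O(|y|),\qquad u(\phi_t(\exp_zy))=Py+o(|y|).
\end{equation}

\emph{Steered curves.} Take $\zeta\in\{\xi,\eta_+,\eta_-\}$, a time
$t_0\in[-T,T]$ and $y_0\in N$ with $|y_0|\le2\rho d$. Let
$w(t)\in T_{\phi_t(z)}M$ be the unit vector with
$\la\zeta(t),w(t)\ra=|\zeta(t)|$. For $|t|\le T$ put
$$
\gamma(t)=\phi_t(\exp_zy(t)),\qquad
y(t)=y_0+d\int_{t_0}^t(D\phi_\theta(z))^{-1}w(\theta)\,d\theta.
$$
We say that $\gamma$ is \emph{steered by $\zeta$} from the point with
coordinates $(t_0,y_0)$. Since $y(t)=O(d)$, the vector
$$
\dot\gamma-X(\gamma)=D\phi_t(\exp_zy)\,D\exp_z(y)\,\dot y
$$
has norm $(1+o(1))d\le2d$. Since $\zeta\circ P=\zeta$, formulas
\eqref{coord} give
\begin{equation}\label{gain}
\begin{split}
s(\gamma(t))&=t+O(d),\\
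\la\zeta,u(\gamma(t))\ra&=\la\zeta,y_0\ra
+d\int_{t_0}^t|\zeta(\theta)|\,d\theta+o(d).
\end{split}
\end{equation}
These estimates are uniform in $t$, $t_0$ and $y_0$.

\emph{A pseudotrajectory that does not come back.} Let $B$ be the closed
ball of radius $\rho d$ centered at $z$. Consider the compact tubes
$$
C_-=\{-T\le s\le\tfrac12,\ |u|\le2\rho d\},\qquad
C_+=\{-\tfrac12\le s\le T,\ |u|\le2\rho d\}.
$$
For small $d$ both contain $B$, and $s=O(d)$ on $B$.

On $[-\tau,1]$ let $g$ be the curve steered by $\xi$ from the point
$\phi_{-\tau}(z)$. By \eqref{gain}, $g(1)\notin C_-$ and
$g(-\tau)\notin C_+$. We extend $g$ to the right by alternating two
moves, shifting time as needed.
\begin{enumerate}
\item From a point outside $C_-$, follow the exact trajectory until it
first meets $C_-$, or forever if it never does. The meeting point must
lie on the face $s=-T$ of the tube.
\item From the meeting point, follow the curve steered by $\eta_-$, with
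$t$ running from $-T$ to $-1$. By \eqref{eta} and \eqref{gain}, it ends
at a point where $|u|\ge\la\eta_-,u\ra>2\rho d$. This point is outside
$C_-$, so the first move applies again.
\end{enumerate}
Every second move lasts $T-1$ units of time, so $g$ is defined on all of
$[1,\infty)$. A first move meets $C_-$ only on the face $s=-T$. During a
second move $s\le-1+O(d)$. Hence neither move meets $B$.

Extend $g$ to the left of $-\tau$ in the same way. Follow trajectories
backwards until they meet $C_+$, which happens on the face $s=T$. Then
follow the curve steered by $\eta_+$, with $t$ decreasing from $T$ to
$1$. It ends at a point where $\la\eta_+,u\ra<-2\rho d$, outside $C_+$.

We have constructed a $d$-admissible curve $g$ such that
\begin{equation}\label{once}
g(t)\in B\quad\Longrightarrow\quad t\in[-\tau,1]\ \text{ and }\ t=O(d).
\end{equation}

\emph{Comparison with a trajectory.} The function $F=\la\xi,u\ra$ is
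constant along the lines $u=\mathrm{const}$. Its differential at
$\phi_t(z)$ is $\xi(t)$.

Let $O$ be given by $(*)$. Take $p\in O$ with
$\dist(p,\phi_{-\tau}(z))<L_1d$. The differential of $u$ at
$\phi_{-\tau}(z)$ is $P\circ D\phi_\tau$. Therefore
$$
|u(p)|\le(e^{\kappa\tau}+o(1))L_1d,\qquad
|F(p)|\le(|\xi(-\tau)|+o(1))L_1d.
$$
The point $q=\exp_zu(p)$ also lies on $O$, and $F(q)=F(p)$. By $(*)$
there is $t$ with $\dist(g(t),q)<L_1d$. The choice of $\rho$ gives
$g(t)\in B$ for small $d$. By \eqref{once} and \eqref{gain},
$$
F(g(t))=d\int_{-\tau}^0|\xi(\theta)|\,d\theta+o(d).
$$
On the other hand,
$$
F(g(t))\le|F(p)|+|F(g(t))-F(q)|
\le\bigl(|\xi(-\tau)|+|\xi|+o(1)\bigr)L_1d.
$$
Divide by $d$ and let $d\to0$.
\end{proof}

\begin{lem}\label{hyp}
All rest points of $X$ are hyperbolic.
\end{lem}

\begin{proof}
Let $\sigma$ be a nonhyperbolic rest point. Work in a chart centered at
$\sigma$, and put $A=DX(\sigma)$. Regular points are dense by Lemma
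\ref{nonper}. We claim that there are regular points $z_j\to\sigma$ and
unit covectors $\xi_j\in V_{z_j}$ converging to a covector
$\xi\in T^*_\sigma M$ for which $\xi(t)$ is periodic or constant. There
are three cases.
\begin{enumerate}
\item $A$ has an eigenvalue $i\omega$ with real $\omega\ne0$. Then
$\xi(t)$ is periodic for all $\xi$ in some plane $E\subset T^*_\sigma M$.
For any regular points $z_j\to\sigma$, the hyperplanes $V_{z_j}$ meet $E$
nontrivially. Choose unit covectors in the intersections and pass to a
subsequence.
\item $A$ is singular and $A\ne0$. Take a unit covector $\xi$ with
$\xi\circ A=0$, so that $\xi(t)=\xi$. Take $v$ with $Av\ne0$ and put
$z_j=v/j$. The directions of $X(z_j)$ converge to that of $Av$, which
$\xi$ annihilates. So $\xi$ is a limit of unit covectors from $V_{z_j}$.
\item $A=0$. Take any regular points $z_j\to\sigma$ and any unit
covectors $\xi_j\in V_{z_j}$, and pass to a subsequence.
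\end{enumerate}
Moving $z_j$ and $\xi_j$ slightly, we may assume that $z_j\in G$.

There is $c>0$ with $c\le|\xi(t)|\le1/c$ for all $t$. Also
$\xi_j(t)\to\xi(t)$ uniformly on bounded intervals. Hence
$R^\pm(z_j)\to\infty$. For each fixed $\tau\ge1$, Lemma \ref{steer}
applies to $z_j$ with large $j$, and in the limit it gives
$c\tau\le2L_1/c$. This is false for large $\tau$.
\end{proof}

\begin{lem}\label{volume}
$R^+(z)=R^-(z)=\infty$ for Lebesgue almost every regular point $z$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $R^-$. Suppose first that the negative
semitrajectory of $z$ has finite length. Then it converges to one of the
finitely many hyperbolic rest points. If that point is a source, then
$|\eta(-t)|\to\infty$ as $t\to\infty$ for every $\eta\ne0$, and
$R^-(z)=\infty$. The unstable manifolds of the other rest points have
measure zero.

Let $Z$ be the set of the remaining regular points. Let $\chi_t$ be the
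local flow of the unit field $X/|X|$ on the regular set. For each integer
$j\ge1$, the map $\chi_{-j}$ is an injective $C^1$ map on an open set
containing $Z$. Its absolute Jacobian $J_j$ therefore satisfies
$\int_ZJ_j\le\vol M$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{j\to\infty}J_j(z)<\infty\quad\text{for almost every }z\in Z.
\end{equation}

Write $\chi_{-j}(z)=\phi_{-t_j}(z)$; then $t_j\to\infty$. The derivative
$D\chi_{-j}(z)$ sends the unit vector $X/|X|$ to the unit vector $X/|X|$.
On the quotients $TM/\RR X$ it induces the same map as $D\phi_{-t_j}(z)$.
So this quotient map has absolute determinant $J_j(z)$. Its inverse
transpose is the map $\eta\mapsto\eta(-t_j)$ on $V_z$, which thus has
absolute determinant $1/J_j(z)$.

Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $V_z$. If $z$
satisfies \eqref{fatou}, then $|e_i(-t_j)|$ does not tend to zero for
some $i$. Since $\log|e_i(t)|$ is Lipschitz in $t$, we get
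$\int_0^\infty|e_i(-t)|\,dt=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ineq}]
Hyperbolicity is Lemma \ref{hyp}. By lower semicontinuity and Lemma
\ref{volume}, the set $\{R^+=R^-=\infty\}$ is a dense $G_\delta$ in the
regular set. By Lemma \ref{nonper}, its intersection with $G$ is dense.
At points of this intersection, Lemma \ref{steer} gives \eqref{main} with
$t_1=-\tau$, $t_2=0$ for every $\tau\ge1$. By continuity the same holds
at all regular points. Applying it to $\xi(t_2)$ gives the general case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crit}]
The rest points are hyperbolic, so there are finitely many of them. Let
$\CR$ be the chain recurrent set. If $\CR$ is hyperbolic, then $X$
satisfies Axiom A$'$ and has no cycles \cite{FS}. If in addition all
stable and unstable manifolds are transverse, then $X\in S$ \cite{Rob}.
We verify these two conditions.

\emph{Step 1: a quadratic form.} The unit covectors of $V$ form a compact
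set, and none of them is bounded. Hence there is $T_0$ such that
$\max_{|t|\le T_0}|\xi(t)|\ge2|\xi|$ for all $\xi\in V$. By iteration,
$\max_{|t|\le mT_0}|\xi(t)|\ge2^m|\xi|$. For $T=mT_0+1$ with $m$ large we
obtain
$$
\int_{-T}^T|\xi(t)|^2dt\ge e^{-2\kappa}4^m|\xi|^2\ge(2T+1)|\xi|^2,
\qquad\xi\in V.
$$
Define a continuous quadratic form on $T^*M$ by
$$
Q(\xi)=\int_0^T(T-t)\bigl(|\xi(t)|^2-|\xi(-t)|^2\bigr)\,dt.
$$
Fix $C>0$ with $|Q(\xi)|\le C|\xi|^2$. Integration by parts gives, for
$\xi\in V$,
\begin{equation}\label{mono}
\frac{d}{dt}Q(\xi(t))=\int_{-T}^T|\xi(t+\theta)|^2d\theta-2T|\xi(t)|^2
\ge|\xi(t)|^2.
\end{equation}

Let $V^s_x$ and $V^u_x$ be the subspaces of $V_x$ on which
$|\xi(t)|\to0$ as $t\to+\infty$ and as $t\to-\infty$, respectively. By
\eqref{mono}, $Q$ is negative definite on $V^s_x$ and positive definite
on $V^u_x$.

Conversely, let $\xi\in V_x$ and suppose that $q(t)=-Q(\xi(t))\ge0$ for
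all $t\ge0$. Then $q'\le-q/C$ and
$q(t)\ge q(t)-q(t+1)\ge e^{-2\kappa}|\xi(t)|^2$. Hence
\begin{equation}\label{decay}
|\xi(t)|^2\le Ce^{2\kappa}e^{-t/C}|\xi|^2,\qquad t\ge0.
\end{equation}
Thus $V^s_x$ consists exactly of the $\xi\in V_x$ with $Q(\xi(t))\le0$
for all $t\ge0$, and \eqref{decay} holds on it. The symmetric statement
holds for $V^u_x$.

\emph{Step 2: the index.} Let $k(x)$ be the largest dimension of a
subspace of $V_x$ on which $Q\ge0$. Put $F_k=\{x:\ k(x)\ge k\}$. This set
is closed because $V$ is closed, and it is positively invariant by
\eqref{mono}.

At a rest point $\sigma$, the spaces $V^s_\sigma$ and $V^u_\sigma$ are
the annihilators of $T_\sigma W^s(\sigma)$ and $T_\sigma W^u(\sigma)$.
They are complementary, so $k(\sigma)=\dim V^u_\sigma=\dim W^s(\sigma)$.
We need two properties.
\begin{itemize}
\item[(a)] If $x\in F_k$ and $t>0$, then $\phi_t(x)\in\Int F_k$, unless
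$x$ is a rest point with $k(x)=k$.
\item[(b)] If $\sigma$ is a rest point with $k(\sigma)=k$, then
$W^u(\sigma)\setminus\{\sigma\}$ lies in $\Int F_k$, and
$W^s(\sigma)\setminus\{\sigma\}$ is disjoint from $F_k$.
\end{itemize}

To prove (a), let $x$ be regular. By \eqref{mono}, $V_{\phi_t(x)}$
contains a $k$-dimensional subspace on which $Q$ is positive definite.
This condition is open among regular points. If $x$ is a rest point with
$k(x)>k$, then for all $y$ near $x$ the form $Q$ is positive definite on
a $(k+1)$-dimensional subspace of $T^*_yM$. This subspace meets $V_y$ in
dimension at least $k$.

To prove (b), let $x\ne\sigma$ be a point of the local unstable manifold
near $\sigma$. The annihilator of $T_xW^u(\sigma)$ has dimension $k$,
lies in $V_x$ and is close to $V^u_\sigma$. So $Q$ is positive definite
on it, and $x\in\Int F_k$. Now let $x\ne\sigma$ be a point of the local
stable manifold near $\sigma$. The annihilator of $T_xW^s(\sigma)$ is an
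$(n-k)$-dimensional subspace of $V_x$ on which $Q$ is negative definite.
Hence $k(x)\le(n-1)-(n-k)=k-1$. Both conclusions extend to the global
manifolds by (a) and the positive invariance of $F_k$.

\emph{Step 3: the rest points are isolated in $\CR$.} Fix $k$. Near each
rest point $\sigma$ with $k(\sigma)=k$, take Grobman--Hartman coordinates
$(x^s,x^u)$. Choose norms in which the linear flow strictly contracts
$x^s$ and strictly expands $x^u$. Put
$B_\sigma=\{|x^s|\le\delta',\ |x^u|\le\delta\}$. For $0<t\le1$,
$$
\phi_t(B_\sigma)\subset\Int B_\sigma\cup
\{|x^s|\le\delta',\ \delta\le|x^u|\le C'\delta\},
$$
where $C'$ is a constant. Choose $\delta$ small and then $\delta'$ small.
By (b), the last set then lies in $\Int F_k$. Together with (a), this
shows that the compact set
$$
A_k=F_k\cup\bigcup_{k(\sigma)=k}B_\sigma
$$
satisfies $\phi_t(A_k)\subset\Int A_k$ for all $t>0$. Chains with time
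steps at least $1$ and sufficiently small jumps cannot leave $A_k$.
Hence \emph{a chain recurrent trajectory that meets $A_k$ is contained
in $A_k$}. The boxes $B_\sigma$ may be taken arbitrarily small.

Let $x\in W^s(\sigma)\setminus\{\sigma\}$ and $k=k(\sigma)$. By (b), we
have $x\notin A_k$ if the boxes are small. But the trajectory of $x$
enters $B_\sigma$, so $x\notin\CR$. Thus
$W^s(\sigma)\cap\CR=\{\sigma\}$. The hypothesis of the lemma is symmetric
in time, so also $W^u(\sigma)\cap\CR=\{\sigma\}$.

Suppose that other points of $\CR$ accumulate at $\sigma$. They are not
on $W^u(\sigma)$, so their negative semitrajectories leave a fixed small
neighborhood of $\sigma$. The exit points accumulate at a point of
$W^s(\sigma)\setminus\{\sigma\}$. This point lies in the closed invariant
set $\CR$, a contradiction.

\emph{Step 4: $\CR$ is hyperbolic.} By Step 3, the set $\Lambda$ of
regular points of $\CR$ is compact. Take the boxes disjoint from
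$\Lambda$. Then a trajectory in $\Lambda$ that meets $F_k$ lies in $F_k$.
So the index is constant along each trajectory in $\Lambda$.

Let $x\in\Lambda$ and $k=k(x)$. For $m\ge1$ take a $k$-dimensional
subspace of $V_{\phi_{-m}(x)}$ on which $Q\ge0$, and transport it to $x$.
By \eqref{mono}, on any limit of these subspaces we have
$Q(\xi(t))\ge0$ for all $t\le0$. Hence $\dim V^u_x\ge k$. Likewise,
$V_{\phi_m(x)}$ contains a subspace of dimension $n-1-k$ on which
$Q\le0$, and this gives $\dim V^s_x\ge n-1-k$. Therefore
$$
V_x=V^s_x\oplus V^u_x,\qquad x\in\Lambda.
$$
This splitting is invariant. It satisfies the uniform estimate
\eqref{decay} and its backward counterpart, and so it is continuous.

Since $V_x$ is dual to $T_xM/\RR X(x)$, the linear Poincar\'e flow over
$\Lambda$ is hyperbolic. A compact invariant set without rest points that
has this property is hyperbolic \cite[Proposition 1.1]{Doe}. Thus $\CR$
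is hyperbolic. Let $E^s$ and $E^u$ be its stable and unstable bundles.
The pairing of vectors and covectors is invariant, so $V^s_y$ annihilates
$E^s_y+\RR X(y)$ and $V^u_y$ annihilates $E^u_y+\RR X(y)$ for $y\in\CR$.
By a dimension count, they are the full annihilators.

\emph{Step 5: transversality.} Every regular point $x$ lies on the stable
manifold $W^s$ of a trajectory in $\CR$ and on the unstable manifold
$W^u$ of a trajectory in $\CR$. Suppose that $\xi\ne0$ annihilates
$T_xW^s+T_xW^u$. Then $\xi\in V_x$.

As $t\to+\infty$, the spaces $T_{\phi_t(x)}W^s$ approach the bundle
$E^s+\RR X$ over $\CR$. Hence $\xi(t)/|\xi(t)|$ approaches the compact
set of unit covectors of $V^s$ over $\CR$. So $Q(\xi(t))<0$ for large
positive $t$. In the same way $Q(\xi(t))>0$ for large negative $t$. This
contradicts \eqref{mono}. Lemma \ref{crit} and Theorem \ref{flow} are
proved.
\end{proof}

\section{Proof of Theorem \ref{diffeo}}

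Structurally stable diffeomorphisms have the Lipschitz shadowing property
\cite{PilBook}, so only one implication needs proof. For
$\xi\in T_z^*M$ put $\xi_i=\xi\circ(Df^i(z))^{-1}$. We use the following
criterion, which goes back to Ma\~n\'e \cite{Mane}.

\begin{lem}\label{mane}
If $\sup_i|\xi_i|=\infty$ for every $\xi\ne0$, then $f$ satisfies Axiom A
and the strong transversality condition.
\end{lem}

(It also follows from the proof of Lemma \ref{crit}, with $V=T^*M$, no
rest points, and
$Q(\xi)=\sum_{i=1}^T(T+1-i)(|\xi_{i-1}|^2-|\xi_{-i}|^2)$.) Such a
diffeomorphism is structurally stable \cite{RobD}.

Let $f$ have the Lipschitz orbital shadowing property. Put $d=d_j/2$ and
$L_1=2L$. As in the preceding section, it is enough to prove the
following.

\begin{lem}
For all $z\in M$, $\xi\in T^*_zM$ and integers $\tau\ge1$,
\begin{equation}\label{discr}
\sum_{i=-\tau+1}^0|\xi_i|\le L_1(|\xi_{-\tau}|+|\xi_0|).
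\end{equation}
\end{lem}

\begin{proof}
The argument of Lemma \ref{nonper} shows that $f^m$ is not the identity
on any ball. So the nonperiodic points form a residual set. The absolute
Jacobian of $f^{\pm m}$ has integral $\vol M$. By Fatou's lemma, as in
Lemma \ref{volume}, at almost every $z$ there are unit covectors
$\eta^\pm$ with $\sum_{i\ge1}|\eta^\pm_{\pm i}|=\infty$. The points at
which such sums are unbounded over unit covectors thus form a dense
$G_\delta$. By continuity it suffices to prove \eqref{discr} for a
nonperiodic point $z$ of this set and for $\xi\ne0$.

Let $\lambda=\max\|Df\|$ and $\rho=(\lambda^\tau+1)L_1+1$. Let $B$ be the
closed ball of radius $\rho d$ centered at $z$. Choose unit covectors
$\eta^\pm\in T_z^*M$ and an integer $T>\tau$ with
$$
\sum_{i=-T+1}^0|\eta^-_i|>2\rho,\qquad\sum_{i=1}^T|\eta^+_i|>2\rho.
$$
A sequence \emph{steered by $\zeta$} has the form
$$
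x_i=f^i(\exp_zy_i),\qquad y_i-y_{i-1}=d\,(Df^i(z))^{-1}w_i,
$$
where $|i|\le T$, $y_i=O(d)$, and $w_i$ is the unit vector with
$\la\zeta_i,w_i\ra=|\zeta_i|$. For small $d$ we have
$\dist(x_i,f(x_{i-1}))<2d$. Also $\la\zeta,y_i-y_{i-1}\ra=d|\zeta_i|$.

Let $x_{-\tau},\dots,x_0$ be steered by $\xi$, with $y_{-\tau}=0$. From
$x_0$, iterate $f$ until the set $f^{-T}(B)$ is reached, or forever if it
never is. Then make $T$ steps steered by $\eta^-$, and repeat. These $T$
steps end at a point that is $O(d)$-close to $z$ and lies outside $B$.
The intermediate steered points are close to $f^i(z)$ with $-T\le i<0$,
so they also lie outside $B$.

Each exact piece starts $O(d)$-close to $z$. Since $z$ is not periodic,
for small $d$ it starts outside $f^{-1}(B),\dots,f^{-T}(B)$. So it cannot
enter $B$ before reaching $f^{-T}(B)$. Extend the sequence backwards from
$x_{-\tau}$ in the same way, using $f^T(B)$ and $\eta^+$. We get a
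$2d$-pseudotrajectory in which only $x_0$ can lie in $B$.

The shadowing trajectory contains a point $p$ with
$\dist(p,f^{-\tau}(z))<L_1d$. The point $q=f^\tau(p)$ satisfies
$\dist(q,z)\le\lambda^\tau L_1d$. Some $x_i$ is within $L_1d$ of $q$. It
lies in $B$, so it is $x_0$. For $F=\la\xi,\exp_z^{-1}(\cdot)\ra$ we
obtain
$$
d\sum_{i=-\tau+1}^0|\xi_i|=F(x_0)\le|F(q)|+|F(x_0)-F(q)|
\le\bigl(|\xi_{-\tau}|+|\xi_0|+o(1)\bigr)L_1d.
$$
Letting $d\to0$ proves \eqref{discr} and Theorem \ref{diffeo}.
\end{proof}

\section{Proof of Theorem \ref{inverse}}

Fix any point $p\in M$, a nonzero $\xi\in V_p$ and numbers $t_1<t_2$. Let
$L$ be the constant corresponding to $p$, and put $L_1=3e^\kappa L$. By
Lemma \ref{crit}, it suffices to prove \eqref{main}.

Choose a continuous time-dependent field $Y(t,x)$, uniformly $C^1$ in
$x$, such that $|Y|\le1$ and
$$
\la\xi(t),Y(t,\phi_t(p))\ra=|\xi(t)|,\qquad t_1-1\le t\le t_2+1.
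$$
The solutions of $\dot x=X(x)+d\,Y(t,x)$ are $d$-admissible, so they form
a $3e^\kappa d$-method. For small $d$ there are therefore a solution
$\gamma$ and $h\in\Rep(L_1d)$ with
$\dist(\phi_t(p),\gamma(h(t)))<L_1d$ for all $t$. On bounded intervals
$h(t)=t+O(d)$, and hence $\gamma(t)$ is $O(d)$-close to $\phi_t(p)$.

The function $F(t,x)=\la\xi,\exp_p^{-1}(\phi_{-t}(x))\ra$ is constant
along solutions of $\dot x=X(x)$. Its differential in $x$ at $\phi_t(p)$
is $\xi(t)$. Thus
$$
\frac{d}{dt}F(t,\gamma(t))=d\,|\xi(t)|+o(d),\qquad t_1-1\le t\le t_2+1.
$$
Since $\la\xi,X(p)\ra=0$, we have $F(h(t_i),\phi_{t_i}(p))=o(d)$. Hence
$$
|F(h(t_i),\gamma(h(t_i)))|\le(|\xi(t_i)|+o(1))L_1d,\qquad i=1,2.
$$
Integrate the derivative from $h(t_1)$ to $h(t_2)$, divide by $d$, and
let $d\to0$. This gives \eqref{main} and proves Theorem \ref{inverse}.

\section{Conclusion}

When the tracing error is proportional to the error of the
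pseudotrajectory, the class of allowed reparametrizations makes no
difference. The standard, oriented and orbital versions of Lipschitz
shadowing are each equivalent to structural stability, with or without
rest points.

\end{document}
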